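# Optimal tetrads in $SU(3)\times SU(2)\times U(1)$ Yang-Mills geometrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Yang-Mills geometrodynamics a gauge transformation boosts a tetrad in one plane and rotates it in the orthogonal plane. It has been claimed that eight such tetrads realize the local $SU(3)$ group isomorphically and allow a gauge transformation to be reconstructed point by point. These claims fail as stated. We solve the underlying reconstruction problem for every compact connected gauge group $G$, with optimal counts. If the boosts and rotations are known as fields, exactly $\dim G$ parameters are needed, for every potential. This means four tetrads for $SU(3)$ and six for the Standard Model. If they are known at one point only, the optimal number of parameters for generic fields is the Euclidean embedding dimension of $G$ modulo its centre. We prove that this is 11 for $SU(3)$ and 13 for the Standard Model, which means six and seven tetrads. The lower bounds cover all gauge vectors that depend smoothly on finitely many derivatives of the potential.

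*Keywords:* tetrads; gauge vectors; reconstruction of gauge transformations; embeddings of Lie groups

## I. Introduction

Our subject is the amount of gauge information that tetrads can carry. Garat introduced tetrads made of a gauge invariant *skeleton* and two *gauge vectors*, first for electromagnetism [1] and then for $SU(2)$ [2]. The skeleton fixes two orthogonal planes, called blades. A gauge transformation acts on the timelike blade through the group LB1, generated by the boosts, the inversion and the exchange of the two basis vectors. It acts on the spacelike blade through $\mathrm{LB2}=SO(2)$.

The main theorems of [3] assert that the local $SU(3)$ group is isomorphic to a product of eight copies of LB1, and also of LB2. They are explained there as saying that eight boosts, or eight angles, at a point determine the gauge transformation at that point, once all background fields are given. The most recent version [4] makes the same assertions for $SU(N)$ with $N^2-1$ tetrads.

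There are two difficulties. First, LB1 and LB2 are Abelian, so no product of them is isomorphic to a non-Abelian group. Second, the gauge vector of [3] has the form $\mathrm{Tr}[K^{\sigma\tau}A_\tau]$, with $K^{\sigma\tau}$ in the span of the generators $X_1,X_2,X_3$. The generator $X_8$ commutes with these and is trace-orthogonal to them. Hence every local transformation $\exp(i\theta(x)X_8)$ leaves that gauge vector unchanged, however many copies are used.

The reconstruction problem is nevertheless well posed, and we determine its optimal solution. Each tetrad carries two parameters, one boost and one angle. With the definitions of section III, the minimal numbers are as follows.

| Group | From fields: parameters | From fields: tetrads | At a point: parameters | At a point: tetrads |
|---|---|---|---|---|
| $SU(2)$ | 3 | 2 | 5 | 3 |
| $SU(3)$ | 8 | 4 | 11 | 6 |
| $SU(3)\times SU(2)\times U(1)$ | 12 | 6 | 13 | 7 |
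| $G$ | $\dim G$ | $\lceil \dim G/2\rceil$ | $e(G/Z)$ | $\lceil e(G/Z)/2\rceil$ |

Here $Z$ is the centre of $G$, and $e(Y)$ is the least $k$ such that the manifold $Y$ embeds smoothly in $\mathbb R^k$.

Several ingredients come from earlier work. Reconstruction along rays is the idea of the Fock-Schwinger gauge [5] and of contour gauges [6], which leave the value at a base point undetermined. We construct a single vector field that removes this freedom as well, on any spacetime. The counting argument of Appendix II is the algebraic method used by Gromov [7]. Embeddings of compact Lie groups were studied by Rees [8] and by Walker and Wood [9], whose results include $SU(3)\subset\mathbb R^{11}$. We need the adjoint groups, and to our knowledge the values $e(PU(3))=11$ and $e(PU(3)\times SO(3))=13$ are new. The hypersurface argument goes back to Hantzsche [10]. The cell structure of the suspensions of $SU(3)$ is classical [11], and we claim no novelty for the obstruction it contains, which we derive directly.

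Section II studies the quotient $G/Z$. Section III constructs the tetrads and proves the main theorems. Section IV treats the group law and $SU(N)$. Three appendices contain the technical proofs.

## II. Quotient space

A constant central transformation does not change the potential. The space relevant at a point is therefore $G/Z$. For $SU(3)$ it is $P=PU(3)=SU(3)/\mathbb Z_3$, and for the Standard Model it is $P\times SO(3)$.

An element of $SU(3)$ is determined by its first two columns, an orthonormal pair $(z,w)$ in $\mathbb C^3$. The centre multiplies both by a cube root of unity. Consider the lens space $L=S^5/\mathbb Z_3$ and the bundles

$$\eta=(S^5\times\mathbb C)/\mathbb Z_3,\qquad V=\{(z,w)\in S^5\times\mathbb C^3:\ z^\dagger w=0\}/\mathbb Z_3 .$$

Then $P$ is the unit sphere bundle of $V$, which has real rank four. The bundle $3\eta=(S^5\times\mathbb C^3)/\mathbb Z_3$ has the nowhere vanishing section $z$. Splitting off its complex span, or its real span, gives isomorphisms of real bundles

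$$3\eta\cong V\oplus\mathbb R^2\cong TL\oplus\mathbb R. \tag{1}$$

The real bundle $3\eta$ is trivial, a special case of the known results on lens spaces [12]. Indeed, it is oriented and of rank six, and $\pi_i(SO(6))=\mathbb Z_2,0,\mathbb Z,0$ for $i=1,2,3,4$. Since $H^2(L;\mathbb Z_2)=0$, the only obstruction to a trivialization is a class $o\in H^4(L;\mathbb Z)=\mathbb Z_3$. It satisfies $2o=\pm p_1(3\eta)$ [13]. But $p_1(3\eta)=3c_1(\eta)^2=0$, so $o=0$.

By Whitney's theorem $L$ embeds in $\mathbb R^{11}$. By (1) its normal bundle is stably trivial. Its rank, six, exceeds $\dim L$, so it is trivial. A tubular neighbourhood of $L$ is therefore diffeomorphic to the total space of $V\oplus\mathbb R^2$. Removing the zero section of $V$, we obtain an embedding

$$P\times\mathbb R^3\hookrightarrow\mathbb R^{11}. \tag{2}$$

Next, $SO(3)\subset S^2\times S^2$ through its first two columns. Since $S^2\times\mathbb R$ embeds in $\mathbb R^3$, we have $S^2\times S^2\subset S^2\times\mathbb R^3\subset\mathbb R^5$. Together with (2) this gives

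$$P\times SO(3)\subset P\times\mathbb R^5\subset\mathbb R^{13}.$$

Appendix III proves that none of these three embeddings can be lowered by one dimension. We can thus state the following.

**Proposition 1.** *$e(SO(3))=5$, $e(PU(3))=11$ and $e(PU(3)\times SO(3))=13$.*

The first value is classical.

## III. Tetrads for a compact gauge group

### A. Skeletons and gauge vectors

Let $M$ be a connected four-dimensional Lorentzian manifold. Let $G$ be a compact connected matrix group of dimension $d\ge1$, with Lie algebra $\mathfrak g$. We fix an invariant inner product on $\mathfrak g$ and an orthonormal basis $t_1,\dots,t_d$. All fields are smooth. As in [3], a potential $A$ is a $\mathfrak g$-valued one-form, and a gauge transformation is a map $S:M\to G$. We write

$$A^S=S^{-1}AS+S^{-1}dS,\qquad D_Au=du+[A,u],$$

and $F_A$ for the field strength, so that $F_{A^S}=S^{-1}F_AS$. No field equation is used. The results hold in particular for solutions of the Einstein-Yang-Mills system.

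We assume given a gauge invariant orthonormal frame $e_0,\dots,e_3$, with $e_0$ timelike. For example, where the stress-energy tensor has four distinct real eigenvalues, one may locally take its eigenframe. The skeleton is the extremal field $\Omega=e_0\wedge e_1$. For gauge vectors $X$ and $Y$, the tetrad of [3] consists of the normalizations of

$$\Omega^{\mu\lambda}\Omega_{\rho\lambda}X^\rho,\qquad \Omega^{\mu\lambda}X_\lambda,\qquad {*\Omega}^{\mu\lambda}Y_\lambda,\qquad {*\Omega}^{\mu\lambda}{*\Omega}_{\rho\lambda}Y^\rho .$$

Choose

$$X=\cosh\phi\,e_0+\sinh\phi\,e_1,\qquad Y=\cos\psi\,e_2+\sin\psi\,e_3 .$$

Up to fixed signs and ordering, the tetrad is then the frame $e_\alpha$ boosted by $\phi$ on blade one and rotated by $\psi$ on blade two. Every nondegenerate tetrad with this skeleton has this form, up to locally constant discrete transformations. Choosing gauge vectors therefore amounts to choosing $\phi$ and $\psi$ as functions of the potential.

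A *parameter* is a rule that assigns to a potential $B$ a function

$$p(B)(x)=f\big(x,B(x),\partial B(x),\dots,\partial^rB(x)\big),$$

where $r$ is finite and $f$ is smooth. Its values lie in $\mathbb R$ for a boost and in $\mathbb R/2\pi\mathbb Z$ for an angle. The function $f$ may depend on the given background fields. A system of $n$ tetrads, with equal or different skeletons, supplies $n$ boosts and $n$ angles.

Given $A$ and parameters $p_1,\dots,p_k$, the blade transformations induced by $S$ are

$$\Theta(S)=\big(p_a(A^S)-p_a(A)\big)_{a=1,\dots,k}.$$

We call the system **complete** if the following two conditions hold.

1. $\Theta(S)=\Theta(S')$ on $M$ implies $A^S=A^{S'}$.
2. Let $B=A^S$ and $\xi:M\to\mathfrak g$. If $\frac{d}{dt}\big|_{t=0}\,p_a(B^{\exp t\xi})=0$ for all $a$, then $D_B\xi=0$.

Thus the tetrads distinguish the potentials in the gauge orbit of $A$, both finitely and infinitesimally. No function of the potential can do more. If the holonomy of $A$ has centralizer $Z$, condition 1 determines $S$ up to a constant central factor.

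We call the system **pointwise complete** if there is a smooth $G/Z$-valued map $\rho$, defined on an open set, such that

$$\rho\big(x,\Theta(S)(x)\big)=S(x)Z\qquad\text{for all } S \text{ and } x. \tag{3}$$

This makes precise the reconstruction proposed in [3,4].

The parameters we construct are defined in every gauge, so our tetrads never degenerate. The lower bounds need $f$ only near $A$ and its constant gauge transforms. They therefore also apply to gauge vectors that degenerate in other gauges.

### B. Reconstruction from the fields

Lemma 1 of Appendix I provides a smooth vector field $v$, depending on $A$ and vanishing at some point, such that

$$(D_Au)(v)=0\ \text{ on } M\quad\Longrightarrow\quad D_Au=0\ \text{ on } M \tag{4}$$

for every smooth matrix-valued function $u$. Define $d$ parameters, linear in the potential, by

$$p_a(B)=\langle t_a,B(v)\rangle,\qquad a=1,\dots,d. \tag{5}$$

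Any of them may be used as boosts and the rest as angles.

Suppose that $\Theta(S)=\Theta(S')$. Each real function $\langle t_a,(A^{S'}-A^S)(v)\rangle$ is continuous and takes values in $2\pi\mathbb Z$. It vanishes at a zero of $v$, hence everywhere. With $u=S'S^{-1}$ we have the identity

$$A^{S'}-A^S=S^{-1}u^{-1}(D_Au)\,S .$$

Therefore $(D_Au)(v)=0$, and (4) gives $A^{S'}=A^S$. This is condition 1.

For condition 2, the variation of $B=A^S$ along $\xi$ is

$$D_B\xi=S^{-1}D_A(S\xi S^{-1})\,S .$$

If the variations of all the parameters (5) vanish, we apply (4) to $u=S\xi S^{-1}$ and obtain $D_B\xi=0$.

Now consider any system of $k<d$ parameters. The map

$$\xi\longmapsto\Big(\tfrac{d}{dt}\big|_{t=0}\,p_a(A^{\exp t\xi})\Big)_{a=1,\dots,k}$$

is a linear differential operator from $d$ functions to $k$ functions. By Lemma 2 of Appendix II, it annihilates some $\xi\ne0$ supported in a small ball. A parallel field that vanishes at one point vanishes on all of $M$, so $D_A\xi\neq0$. Condition 2 fails. We have proved the first theorem.

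**Theorem 1.** *For every compact connected group $G$, every spacetime as above and every potential $A$, the least number of parameters in a complete system is $d=\dim G$. It is attained by the parameters (5), with any division into boosts and angles. The least number of tetrads is $\lceil d/2\rceil$.*

### C. Reconstruction at a point

Parameters that depend only on the undifferentiated potential cannot be pointwise complete when $G$ is non-Abelian. Given $S_0\in G$, choose $S$ with

$$S(x)=S_0,\qquad dS(x)=S_0A(x)-A(x)S_0 .$$

Then $A^S(x)=A(x)$, so these parameters see nothing at $x$. We use the field strength instead, under the following hypothesis.

**(H)** At every $x\in M$, only the elements of $Z$ commute with all components $F_{A\,\mu\nu}(x)$.

For $SU(3)$ and $SU(2)$, (H) says that these six matrices have no common eigenvector. The exceptional field strengths form a set of dimension at most $4+6\cdot4=28$ out of $48$ for $SU(3)$, and at most $2+6=8$ out of $18$ for $SU(2)$. Both codimensions exceed four. By jet transversality, a generic Standard Model potential satisfies (H) everywhere.

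Assume (H), and write field strengths by their six components in the frame $e_\alpha$. The map

$$M\times G/Z\to M\times\mathfrak g^6,\qquad (x,SZ)\mapsto\big(x,S^{-1}F_A(x)S\big)$$

is an injective immersion by (H), and it is proper because $G$ is compact. Its image is a closed embedded submanifold.

Let $j:G/Z\to\mathbb R^k$ be an embedding, translated and scaled so that $j(Z)=0$ and its image lies in $(-1,1)^k$. The function $(x,S^{-1}F_A(x)S)\mapsto j(SZ)$ on that submanifold extends to a smooth map $f:M\times\mathfrak g^6\to\mathbb R^k$. Put

$$p_a(B)(x)=f_a\big(x,F_B(x)\big).$$

Then

$$\Theta(S)(x)=j\big(S(x)Z\big).$$

Reducing some coordinates modulo $2\pi$ loses nothing on $(-\pi,\pi)^k$. The retraction of a small tubular neighbourhood onto $j(G/Z)$, followed by $j^{-1}$, is a map $\rho$ satisfying (3).

Conversely, take a pointwise complete system with $k_1$ boosts and $k_2$ angles, without assuming (H). Fix $x$ and let $S$ range over the constant transformations. Since $A^{Sz}=A^S$ for constant $z\in Z$, we obtain a smooth map

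$$G/Z\to\mathbb R^{k_1}\times(\mathbb R/2\pi\mathbb Z)^{k_2},\qquad SZ\mapsto\Theta(S)(x).$$

By (3) it has a smooth left inverse, so it is an injective immersion. The group $G/Z$ is compact and semisimple, so its fundamental group is finite. The map therefore lifts to $\mathbb R^{k_1+k_2}$, and the lift is an embedding. This proves the second theorem.

**Theorem 2.** *Let $G$ be compact, connected and non-Abelian. Every pointwise complete system has at least $e(G/Z)$ parameters. If (H) holds, this number is attained, with any division into boosts and angles.*

Combining Theorem 2 with Proposition 1, we obtain the exact counts.

**Theorem 3.** *Under (H), pointwise reconstruction requires exactly 11 parameters, hence six tetrads, for $SU(3)$. It requires exactly 13 parameters, hence seven tetrads, for $SU(3)\times SU(2)\times U(1)$. For every potential, smaller systems fail.*

The $U(1)$ phase at a point belongs to $Z$ and is invisible to any parameter. Theorem 1 recovers that phase as a field, up to a constant.

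## IV. Applications

### A. The group law

There is a correct form of the isomorphism and surjectivity statements of [3]. Let $M$ be diffeomorphic to $\mathbb R^4$, and use (5) with $v=x^\mu\partial_\mu$. We identify the $d$ parameters with a $\mathfrak g$-valued function, so that $\Theta(S)=(A^S-A)(v)$. A field of rotations that is trivial at the origin has a unique real angle vanishing there. Hence the blade transformations trivial at the origin correspond exactly to

$$\mathcal V=\{\theta\in C^\infty(M,\mathfrak g):\ \theta(0)=0\}.$$

We apply the Fock-Schwinger construction [5]. For $b\in\mathcal V$, the function $b(tx)/t$ is smooth in $(t,x)$. Let $R_b(x)$ be the value at $t=1$ of the solution of

$$\dot R=R\,b(tx)/t,\qquad R|_{t=0}=1 .$$

By rescaling, the solution at time $t$ is $R_b(tx)$. So $R_b$ is the unique smooth $G$-valued function with $R^{-1}v(R)=b$ and $R(0)=1$.

With $a=A(v)$ we have $(R_aS)^{-1}v(R_aS)=A^S(v)$. For $S(0)=1$, the equation $\Theta(S)=\theta$ is therefore equivalent to $R_aS=R_{a+\theta}$. Finally, $A^{SS'}-A^{S'}=S'^{-1}(A^S-A)S'$. This proves the following.

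**Proposition 2.** *The map $\Theta$ is a bijection from the group $\{S:S(0)=1\}$ onto $\mathcal V$. Its inverse is $S=R_a^{-1}R_{a+\theta}$, and*

$$\Theta(SS')=S'^{-1}\,\Theta(S)\,S'+\Theta(S'). \tag{6}$$

For $SU(3)$, all blade transformations of four tetrads that are trivial at the origin occur, each exactly once. They compose by the twisted law (6), which accounts for the noncommutativity of the gauge group.

### B. The groups $SU(N)$

By Theorem 1, reconstruction from the fields needs exactly $\lceil(N^2-1)/2\rceil$ tetrads. A closed manifold does not embed in a Euclidean space of its own dimension. By Theorem 2, the $N^2-1$ boosts or angles proposed in [4] therefore never suffice at a point.

Using both blades, fewer than $N^2-1$ tetrads do suffice at a point for $N\ge3$. We follow Rees's use of the flag manifold [8]. Let $T$ be a maximal torus of $PU(N)$ and put $\mathcal F=PU(N)/T$, of dimension $n=N^2-N$. The simple roots identify $T$ with a product of circles. Hence $PU(N)$ embeds in the sum of the simple root line bundles over $\mathcal F$, which is a subbundle of the tangent bundle of $\mathcal F$.

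As a regular adjoint orbit, $\mathcal F$ is stably parallelizable. Its tangent bundle plus a trivial line, and its normal bundle in $\mathbb R^{2n+1}$, are stably trivial of rank $n+1$, hence both trivial. It follows that $e(PU(N))\le2n+1$. Under (H), $N^2-N+1$ tetrads suffice. We do not claim that this bound is optimal.

## V. Conclusions

1. The products of LB1 and LB2 are not isomorphic to non-Abelian gauge groups. The relation that does hold is the bijection of Proposition 2, with the composition law (6).

2. As fields, four tetrads determine an $SU(3)$ gauge transformation, and six determine a Standard Model transformation, up to the symmetries of the potential. This holds for every potential, and no smaller system is complete. The reconstruction is nonlocal.

3. At a single point the count is topological. For generic fields, six tetrads are necessary and sufficient for $SU(3)$, and seven for the Standard Model. Eight boosts or eight angles are never enough for $SU(3)$.

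4. As in [3], the background fields are given, and our gauge vectors are adapted to them. The lower bounds allow the same freedom. They concern smooth reconstruction in the sense of condition 2 and equation (3).

## Appendix I: One direction detects all parallel fields

**Lemma 1.** *For every potential $A$ on $M$ there is a smooth vector field $v$, vanishing at some point, that satisfies (4).*

*Proof.* We first work on $\mathbb R^4$ with its Euclidean scalar product. We construct a dense open set $W\subset\mathbb R^4\setminus\{0\}$ and a smooth vector field $w$ on $W$ with this property: if $u$ is smooth on $\mathbb R^4$ and $(D_Au)(w)=0$ on $W$, then $D_Au=0$. The property is gauge covariant, so we may use the radial gauge $x^\mu A_\mu=0$.

Let $E\subset\mathfrak g$ be the span of all values $A_x(y)$, with $x,y\in\mathbb R^4$. Choose a basis

$$A_{x_1}(w_1),\dots,A_{x_m}(w_m)$$

of $E$. A small displacement of the points $x_i$ preserves linear independence and keeps these values in $E$. We may therefore assume that the $x_i$ lie on distinct rays from the origin. In the radial gauge we may also take $w_i$ orthogonal to $x_i$.

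Choose narrow closed circular cones $C_i$ around these rays, meeting only at the origin. Set

$$W_i=\{x\in\operatorname{int}C_i:\ x\cdot x_i>|x_i|^2\},\qquad W_0=\mathbb R^4\setminus\Big(\{0\}\cup\bigcup_{i=1}^m\overline{W_i}\Big).$$

Let $W$ be the union of $W_0,\dots,W_m$. Put $w=x^\mu\partial_\mu$ on $W_0$, and let $w$ be the constant field $w_i$ on $W_i$.

Suppose that $(D_Au)(w)=0$ on $W$. On $W_0$ this reads $x^\mu\partial_\mu u=0$. Since $W_0\cup\{0\}$ is star-shaped, $u$ equals the constant $u_0=u(0)$ on $\overline{W_0}$. This closure contains every boundary $\partial W_i$.

On $W_i$ we have

$$\partial_{w_i}u+[A(w_i),u]=0. \tag{7}$$

By continuity, (7) also holds at $x_i$, the centre of the flat face of $W_i$. On that face $u$ is constant, and $w_i$ is tangent to it. Hence

$$[A_{x_i}(w_i),u_0]=0\qquad\text{for all } i .$$

So $u_0$ commutes with $E$, and the constant function $u_0$ is parallel.

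The difference $u-u_0$ now solves the linear equation (7) and vanishes on $\partial W_i$. Every line parallel to $w_i$ that meets $W_i$ does so in a bounded interval with endpoints on $\partial W_i$. Uniqueness for ordinary differential equations gives $u=u_0$ on $W_i$. Thus $u=u_0$ everywhere, and $D_Au=0$.

On $M$, take a maximal family of disjoint open sets diffeomorphic to $\mathbb R^4$. Their union is dense. Performing the construction in each of them, we obtain a smooth field $w$ on a dense open set $W\subset M$.

Choose countably many smooth functions $\beta_l\ge0$, compactly supported in $W$, whose positivity sets cover $W$. If the constants $c_l>0$ decrease fast enough, the series

$$v=\sum_l c_l\,\beta_l\,w$$

converges with all derivatives on compact subsets of $M$. The field $v$ is a positive multiple of $w$ on $W$ and vanishes outside $W$, in particular at the origins of the charts. If $(D_Au)(v)=0$, then $D_Au=0$ on a dense set, and so on $M$. ∎

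## Appendix II: Underdetermined operators

**Lemma 2.** *Let $\mathcal L$ be a linear differential operator with smooth coefficients on a nonempty open set $U\subset\mathbb R^4$, from $d$ functions to $k<d$ functions. Then $\mathcal L\xi=0$ has a nonzero smooth solution with compact support in $U$.*

*Proof.* Let $m$ be the order of $\mathcal L$ and $\mathcal L^*$ its formal adjoint. We look for an operator

$$\mathcal R=\sum_{|\alpha|\le s}q_\alpha(x)\,\partial^\alpha,$$

with each $q_\alpha$ a row of length $d$, such that $\mathcal R\mathcal L^*=0$.

The composition $\mathcal R\mathcal L^*$ contains no derivatives of the $q_\alpha$. The requirement is therefore a homogeneous linear algebraic system with smooth coefficients. It has $k\binom{s+m+4}{4}$ equations and $d\binom{s+4}{4}$ unknowns. For large $s$ the unknowns outnumber the equations.

Near a point where the system has maximal rank, its solutions form a smooth vector bundle of positive rank. On a small ball we thus obtain a smooth $\mathcal R\ne0$. Taking adjoints gives $\mathcal L\mathcal R^*=0$ with $\mathcal R^*\neq0$. Choose a function $\beta$, compactly supported in the ball, with $\mathcal R^*\beta\ne0$, and put $\xi=\mathcal R^*\beta$. ∎

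## Appendix III: Nonembedding

Homology and cohomology in this appendix have coefficients in $\mathbb Z_2$. The covering $SU(3)\to P$ has odd degree, and its deck transformations are homotopic to the identity. It therefore induces an isomorphism in cohomology, and by [14]

$$H^*(P)=\Lambda(u_3,u_5),\qquad Sq^2u_3=u_5 .$$

Let $x_3,x_5,x_8$ be the homology classes dual to $u_3,u_5,u_3u_5$.

### A. $PU(3)$ does not embed in $\mathbb R^{10}$

Suppose that it does. The normal bundle is oriented and of rank two. Its Euler class vanishes [15, Cor. 11.4], so it is trivial. Collapsing the complement of a tubular neighbourhood gives a map to the double suspension,

$$h:S^{10}\to\Sigma^2(P_+)\to\Sigma^2P,$$

which is an isomorphism on $H_{10}$. Let $z\in H_8(\Omega^2\Sigma^2P)$ be the image of the fundamental class of $S^8$ under the adjoint of $h$. Here $\Omega^2$ denotes the double loop space.

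We use F. Cohen's theorem [16, Part III, §3]. For a connected complex $Y$, the Pontryagin algebra $H_*(\Omega^2\Sigma^2Y)$ is polynomial. Its generators are a basis of the reduced homology of $Y$, together with certain classes obtained from that basis by iterating two operations. One is the Browder bracket, which takes degrees $i,l$ to $i+l+1$. The other takes degree $i$ to $2i+1$.

For $Y=P$, the additional generators have degree 7 or at least 9. Hence $H_8$ has basis $x_8,\ x_3x_5$, and $x_3^2\neq0$.

The double homology suspension kills products of classes of positive degree. It sends $x_8$ to the top class of $\Sigma^2P$, and it sends $z$ to $h_*[S^{10}]\ne0$. Thus

$$z=x_8+c\,x_3x_5,\qquad c\in\mathbb Z_2 .$$

Both $x_8$ and $x_3x_5$ have reduced coproduct $x_3\otimes x_5+x_5\otimes x_3$. Since $z$ comes from a sphere, it is primitive, and so $c=1$.

For the same reason, the dual Steenrod operation $Sq^2_*$ annihilates $z$. However, $Sq^2_*x_8=0$ because $H_6(P)=0$. Also $Sq^1_*x_3=Sq^2_*x_3=0$ and $Sq^2_*x_5=x_3$. The Cartan formula gives

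$$Sq^2_*z=Sq^2_*(x_3x_5)=x_3^2\neq0,$$

a contradiction. ∎

### B. $PU(3)\times SO(3)$ does not embed in $\mathbb R^{12}$

Put $N=P\times SO(3)$, of dimension 11. Then

$$H^*(N)=\Lambda(u_3,u_5)\otimes\mathbb Z_2[t]/(t^4),\qquad\deg t=1 .$$

The group $H^4(N)$ is one-dimensional, with generator $y=tu_3$. Since $H^4(P)=0$, we have $Sq^1u_3=0$. Therefore $Sq^1y=t^2u_3$ and $Sq^2y=tu_5$, and

$$Sq^1y\cdot Sq^2y=t^3u_3u_5\ne0\quad\text{in } H^{11}(N). \tag{8}$$

An embedding $N\subset S^{12}$ would divide the sphere into two compact manifolds $N_1,N_2$ with boundary $N$. By the Mayer-Vietoris sequence, $H^4(N_1)\oplus H^4(N_2)\to H^4(N)$ is onto. As the target is one-dimensional, $y$ extends over one side, say $N_1$.

The class (8) then also extends over $N_1$. It must vanish on $[N]=\partial[N_1]$, which contradicts (8). ∎

The same argument with $y=t$ and $t^3\ne0$ shows that $SO(3)$ does not embed in $\mathbb R^4$. This completes the proof of Proposition 1.
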